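\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\cris}{\mathrm{cris}}

\begin{document}
\title{Deforming supersingular quintics along Ekedahl-Oort strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong asked whether there are infinitely many primes $p$ for which there exists a one-parameter family of supersingular quintic surfaces in characteristic $p$. We show that there are. For every $p\equiv 2,3,4 \pmod 5$ we construct a family of smooth supersingular quintic surfaces with two moduli, and if rational double points are allowed, we obtain a family with two moduli for every $p\not\equiv 1\pmod{15}$. The construction also yields a smooth supersingular quintic surface in every characteristic other than $5$, and families of supersingular quintic hypersurfaces of higher dimension.
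\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Supersingular surfaces of general type are hard to come by, and families of them even more so. Let $k$ be an algebraic closure of $\FF_p$. A smooth projective variety $X$ over $k$ is \emph{supersingular} if for every $i$ all slopes of Frobenius on $H^i_{\cris}(X)\otimes\QQ$ are equal to $i/2$. We say that a surface with rational double points is supersingular if its minimal resolution is. Among the surfaces in $\PP^3$, those of degree $4$ are K3 surfaces, and supersingular K3 surfaces have nine moduli \cite{Artin}. In degree $5$ there are isolated examples, such as the Fermat surface for $p\equiv 2,3,4\pmod 5$ \cite{S-K}. De Jong \cite{deJong} asked whether there are infinitely many primes $p$ for which there is a one-parameter family of supersingular quintic surfaces in characteristic $p$.

This question was recently taken up by Urbanik and Yang \cite[Question 1.8]{U-Y}. As they recall, the only explicitly known family is that of Shioda. It lives in characteristic $5$ and consists of surfaces $x_0^5=F(x_1,x_2,x_3)$, which have rational double points. Their own result goes in the negative direction. They find a proper closed substack of the moduli stack of smooth quintics over $\ZZ$ outside of which only finitely many primes admit a family of supersingular quintics that are `$p$-torsion' (a condition on the integral crystalline cohomology). They leave open what happens inside this substack.

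We prove that the answer to de Jong's question is yes. For $b=(s,t)$ in
\[
\M_{0,5}=\{(s,t)\in k^2 : s,t\neq 0,1,\ s\neq t\}
\]
put $f_b(x,y)=x(x-y)(x-sy)(x-ty)$. To $b,b'\in\M_{0,5}$ we associate two quintic surfaces in $\PP^3$:
\[
X_{b,b'}:\ y\,f_b(x,y)=w\,f_{b'}(z,w),\qquad
Z_{b,b'}:\ w\,f_b(x,y)=y\,f_{b'}(z,w).
\]

\begin{theorem}\label{thm:main}
The surface $X_{b,b'}$ is smooth if $p\neq 5$, and the singularities of $Z_{b,b'}$ are eight rational double points of type $A_3$ if $p\neq 3$. In either case a given isomorphism class occurs for only finitely many pairs $(b,b')$. Moreover:
\begin{enumerate}
\item[(i)] If $p\equiv 2,3,4\pmod 5$, then there is a curve $B\subset\M_{0,5}$ such that $X_{b,b'}$ is supersingular for all $b,b'\in B$.
\item[(ii)] If $p\equiv 2\pmod 3$, then there is a curve $B\subset\M_{0,5}$ such that $Z_{b,b'}$ is supersingular for all $b,b'\in B$.
\item[(iii)] If $p\equiv 1\pmod 5$, then there is a point $b\in\M_{0,5}$ such that $X_{b,b}$ is supersingular.
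\end{enumerate}
The minimal resolutions of these supersingular surfaces have Picard number $53$.
\end{theorem}

So smooth supersingular quintic surfaces exist in every characteristic $p\ne 5$. They occur in families with two moduli for a set of primes of density $3/4$, and this density goes up to $7/8$ if we admit rational double points, as in Shioda's example. We do not obtain families when $p\equiv 1\pmod{15}$.

Part (i) extends to all dimensions. It gives for instance two-parameter families of supersingular Calabi-Yau quintic threefolds.

\begin{theorem}\label{thm:higher}
Let $p\equiv 2,3,4\pmod 5$, let $B$ be the curve constructed for Theorem \ref{thm:main}(i), and let $n\geq 2$. Write $n+2=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then for all $b_1,\dots,b_r\in B$ the quintic in $\PP^{n+1}$ defined by
\begin{equation}\label{eq:form}
y_1f_{b_1}(x_1,y_1)+\cdots+y_rf_{b_r}(x_r,y_r)+\varepsilon z^5
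\end{equation}
(the variable $z$ being absent if $\varepsilon=0$) is smooth and supersingular. A given isomorphism class occurs for only finitely many $(b_1,\dots,b_r)$.
\end{theorem}

\begin{remark}
Our surfaces are dominated by products of curves, in the manner used by Shioda and Katsura \cite{S-K} for Fermat surfaces (see also Sasakura \cite{Sasakura}). The curves in question make up the families M[16] and M[6] in Moonen's list of special families of cyclic covers of $\PP^1$ \cite{Moonen}. What we need about these curves, Lemmas \ref{lemma:inert} and \ref{lemma:split}, is essentially known. Li, Mantovan, Pries and Tang \cite[\S 7]{LMPT} showed that every Newton stratum of Moonen's families contains smooth curves, assuming $p$ large in the supersingular case, and Streng \cite{Streng} removed this assumption for M[6] and M[16]. We include short direct proofs that are valid for all the primes considered. What is new is the application to quintics.
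\end{remark}

\section{The construction}

\subsection{Review of two families of curves.}
Let $m\in\{3,5\}$ be different from $p$. For $b\in\M_{0,5}$ we let $C_b$ be the smooth plane curve
\[
u^5=y\,f_b(x,y)\quad\text{if } m=5,\qquad\qquad y\,u^3=f_b(x,y)\quad\text{if } m=3 .
\]
In both cases it has the affine model $u^m=f_b(x,1)$. It is a $\mu_m$-cover of $\PP^1$ which is totally ramified over $0,1,s,t,\infty$.

Let $M=M(b)=H^1_{\cris}(C_b)$. This is a free $W(k)$-module endowed with the semilinear operators $F$ and $V$, which satisfy $FV=VF=p$. The reduction $M/pM$ is $H^1_{\rm dR}(C_b)$, and in it the Hodge subspace $E=H^0(C_b,\Omega^1)$ is both the kernel of $F$ and the image of $V$. For $j\in(\ZZ/m)^\times$ we denote by $M_j\subset M$ and $E_j\subset E$ the parts on which $\mu_m$ acts as it does on $u^{-j}$. Then $M=\bigoplus_j M_j$, the operator $F$ takes $M_j$ to $M_{pj}$, and the cup product makes $M_j$ and $M_{-j}$ dual to each other.

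At the point over $\infty$ the functions $x$ and $u$ have poles of order $m$ and $4$. So for $0<j<m$ the forms $x^idx/u^j$ with $0\leq i<\lfloor 4j/m\rfloor$ are a basis of $E_j$. Writing $d_j=\dim E_j$, we find
\begin{equation}\label{eq:signature}
(d_1,d_2,d_3,d_4)=(0,1,2,3)\quad\text{if } m=5,\qquad (d_1,d_2)=(1,2)\quad\text{if } m=3.
\end{equation}
In particular every $M_j$ has rank $d_j+d_{-j}=3$, and $F:M_j\to M_{pj}$ has a cokernel of length $d_j$. We put $a=(m-1)/2$, so that $d_a=1$ and $d_{-a}=2$. We shall repeatedly use that the vertices of a Newton polygon have integral coordinates.

In a family, the first de Rham cohomology and its Hodge subspace give vector bundles $\cH=\bigoplus_j\cH_j$ and $\cE=\bigoplus_j\cE_j$. Frobenius and Verschiebung define exact sequences
\begin{equation}\label{eq:zip}
0\to(\cH_j/\cE_j)^{(p)}\xrightarrow{\ F\ }\cH_{pj}\xrightarrow{\ V\ }\cE_j^{(p)}\to 0,
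\end{equation}
where the superscript indicates pull-back along the absolute Frobenius of the base. This makes $\cH$ a graded $F$-zip in the sense of Moonen and Wedhorn \cite{M-W}. We shall use two of the Ekedahl-Oort loci that it defines, one of codimension $1$ and one of codimension $2$.

\subsection{The Hasse invariant when $p\not\equiv1\pmod m$.}
In this case $p$ has even order $2e$ modulo $m$, with $e\in\{1,2\}$, and $p^e\equiv-1\pmod m$. The section $h$ in the next proof is an instance of the $\mu$-ordinary Hasse invariant of Goldring and Nicole \cite{G-N}.

\begin{lemma}\label{lemma:inert}
If $p\not\equiv 0,1\pmod m$, then there is a curve $B\subset\M_{0,5}$ such that $C_b$ is supersingular for all $b\in B$.
\end{lemma}

\begin{proof}
We show that the supersingular locus is the zero set of a section of a line bundle, and that it is nonempty.

If $d_j=3$, then $V:M_{pj}\to M_j$ is bijective. So we can define $\varphi:M_j\to M_{pj}$ to be $V^{-1}=p^{-1}F$ if $d_j=3$, and to be $F$ otherwise. By \eqref{eq:signature} this map is bijective unless $j=\pm a$. The orbit of $a$ under multiplication by $p$ is $\{\pm a\}$ if $e=1$, and is all of $(\ZZ/5)^\times$ if $e=2$. For $j$ in this orbit we therefore have on $M_j$ the operator
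\[
\Psi:=\varphi^{2e}=p^{1-e}F^{2e}.
\]
The only indices that may lie outside this orbit are $j=\pm1$ in the case $m=5$, $e=1$. There $F^2=p\varphi^2$ with $\varphi$ bijective, so that $M_1\oplus M_4$ is pure of slope $1/2$. Hence $C_b$ is supersingular if and only if the three slopes of $\Psi$ on $M_{-a}$ are equal to $1$.

These slopes are nonnegative. They are the same as the slopes of $\Psi$ on $M_a$, because $F^e:M_{-a}\to M_a$ is injective and commutes with $\Psi$. On the other hand $\Psi$ multiplies the pairing between $M_a$ and $M_{-a}$ by $p^2$, up to an automorphism of $W(k)$. So the slopes are of the form $(\nu,1,2-\nu)$ with $0\le\nu\le 1$. The integrality of the vertices gives $\nu\in\{0,1\}$. It follows that $C_b$ is supersingular if and only if $\Psi$ is nilpotent on $M_{-a}/pM_{-a}$. Since $\Psi$ is zero on the plane $E_{-a}$, this means that $\Psi$ induces zero on the one-dimensional quotient by that plane.

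By \eqref{eq:zip}, the reduction of $\varphi$ makes sense over $\M_{0,5}$ as a bundle map $\cH_j^{(p)}\to\cH_{pj}$. Its iterate $\Psi$ induces a map $\cL^{\otimes p^{2e}}\to\cL$, where $\cL$ is the line bundle $\cH_{-a}/\cE_{-a}\cong\cE_a^\vee$. This is a section
\[
h\in H^0\bigl(\M_{0,5},\cE_a^{\otimes(p^{2e}-1)}\bigr),
\]
and we have shown that $C_b$ is supersingular if and only if $h(b)=0$.

As $\M_{0,5}$ is a surface, every zero of $h$ lies on a curve of zeros, so it remains to find a single one. We use that the Fermat hypersurface of degree $N$, in any dimension, is supersingular if $N$ divides $p^i+1$ for some $i$ \cite{S-K}. For $m=5$ the Fermat curve $u^5=x^5+y^5$ is thus supersingular, and we see that it is one of the $C_b$ by moving three of its branch points to $0,1,\infty$. For $m=3$ we take the curve $u^3=x(x^3-1)$. It is dominated by the Fermat curve $\eta^9=\xi^9-1$ via $x=\xi^3$, $u=\xi\eta^3$, and $9$ divides $p^3+1$ when $p\equiv2\pmod 3$.
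\end{proof}

\begin{remark}
When $p\equiv-1\pmod m$ the equation of $B$ is easily written down. In that case $\Psi=F^2$, and its action on $\cL$ is dual to that of the square of the Cartier operator on
\[
dx/u^a=u^{-ap^2}f_b(x,1)^{a(p^2-1)/m}\,dx .
\]
The polynomial appearing here has degree less than $2p^2-1$. So $h(b)=0$ if and only if its coefficient of $x^{p^2-1}$ vanishes. For example, for $m=3$ and $p=2$ we get the line $s+t=1$.
\end{remark}

\subsection{Extension across the boundary when $p\equiv 1\pmod 5$.}
We now let $m=5$ and $p\equiv1\pmod 5$. Then $F$ preserves each $M_j$, and its three slopes there add up to $d_j=j-1$. So $C_b$ is never supersingular. We look instead for a point where each $M_j$ has a single slope. We find it on a compactification, as a zero of two successive Hasse invariants (compare \cite{vdG} for the moduli space of abelian varieties and \cite{Ito} for unitary Shimura varieties), and then check that it is not on the boundary.

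\begin{lemma}\label{lemma:split}
If $p\equiv1\pmod 5$, then there exists $b\in\M_{0,5}$ such that $M_j(b)$ is pure of slope $(j-1)/3$ for $j=1,\dots,4$.
\end{lemma}

\begin{proof}
This is automatic for $M_1$ and its dual $M_4$. As $M_3$ is dual to $M_2$, only $M_2$ needs attention.

The stack of admissible $\mu_5$-covers is proper over $k$ \cite{ACV}. So there is a normal projective surface $S$ with a finite surjective morphism to $\overline{\M}_{0,5}$ over which the curves $C_b$ extend to a family of admissible $\mu_5$-covers of stable $5$-pointed curves of genus zero. The five marked points have the same local monodromy, and a node separates two of them from the other three. Hence the cover is totally ramified over every node. All fibres are therefore of compact type, and their Jacobians form an abelian scheme over $S$ with an action of $\mu_5$. In this way the bundles $\cH_j$, $\cE_j$ and the sequences \eqref{eq:zip} extend to $S$, and $M_2$ is defined at every point of $S$.

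Let $\lambda=c_1(\cE_2)$. By \eqref{eq:zip} we have $\det\cH_j\cong(\det\cH_j)^{\otimes p}$, so that $c_1(\cH_j)$ is torsion. Since $\cE_1=0$, $\cE_3\cong(\cH_2/\cE_2)^\vee$ and $\cE_4=\cH_4$, the class $c_1(\cE)$ is numerically equivalent to $2\lambda$. The morphism $S\to\mathcal A_6$ is generically finite, by the Torelli theorem and the finiteness of $\operatorname{Aut}(C_b)$. The determinant of the Hodge bundle is ample on $\mathcal A_6$ \cite[Ch.~V]{F-C}, and so $\lambda^2>0$.

The restriction of $V$ to $\cE_2$ is a section of $\cE_2^{\otimes(p-1)}$. As $\lambda^2>0$, its zero set contains an irreducible complete curve $\Gamma$ with $\lambda\cdot\Gamma>0$ (this is also true if the section is identically zero). Let $\cD\subset\cH_2$ be the image of $F$. It is a subbundle of rank $2$, equal to the kernel of $V$, and so it contains $\cE_2$ along $\Gamma$. By \eqref{eq:zip} the line bundle $\mathcal N=\cD/\cE_2$ on $\Gamma$ has degree $-(p+1)\,\lambda\cdot\Gamma$. Now $F$ induces a map $\mathcal N^{\otimes p}\to\mathcal N$. This is a section of a line bundle of degree $(p^2-1)\,\lambda\cdot\Gamma>0$, so it vanishes at some point $b\in\Gamma$.

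At this point $F$ takes $\cH_2$ into $\cD$, takes $\cD$ into $\cE_2$, and is zero on $\cE_2$. So $F$ is nilpotent on $M_2/pM_2$ and the three slopes of $M_2$ are positive. They add up to $1$, and the integrality of the vertices then forces them to be equal to $1/3$.

In particular the $F$-crystal $M_2$ is indecomposable at $b$. But a fibre over the boundary has at least two irreducible components, each of which is a $\mu_5$-cover of $\PP^1$ with at least three branch points. Each of them contributes a nonzero direct summand to $M_2$. We conclude that $b$ lies over $\M_{0,5}$.
\end{proof}

\subsection{Singularities and moduli of the quintics.}
In this subsection the parameters are arbitrary points of $\M_{0,5}$. Note that after changing the signs of $z$ and $w$, the surface $X_{b,b'}$ is the case $n=2$ of \eqref{eq:form}.

\begin{lemma}\label{lemma:X}
Let $p\neq5$ and $n\geq2$. The hypersurfaces defined by \eqref{eq:form} are smooth, and a given isomorphism class occurs for only finitely many $(b_1,\dots,b_r)$.
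\end{lemma}

\begin{proof}
The binary quintic $yf_b(x,y)$ has no multiple factor. By Euler's identity its partial derivatives have no common zero other than the origin, and this gives the smoothness.

An isomorphism between smooth quintics of dimension $n$ is induced by a linear map. Indeed, $\mathcal O(1)$ is the canonical bundle if $n=2$ and the ample generator of the Picard group if $n\geq3$. Fix a form $P$ of type \eqref{eq:form}. Its stabilizer $G\subset{\rm GL}_{n+2}(k)$ is finite, since a smooth hypersurface of degree at least $3$ has only finitely many projective automorphisms \cite{M-M}. Suppose that the form $P'$ with parameters $b'_1,\dots,b'_r$ defines an isomorphic hypersurface. Then $P'=P\circ\gamma$ for some $\gamma\in{\rm GL}_{n+2}(k)$. The form $P'$ is invariant under multiplication of $x_i$ and $y_i$ by a primitive fifth root of unity. So $\gamma$ takes the $(x_i,y_i)$-plane to an eigenspace of an element of $G$. There are only finitely many such eigenspaces, and the restriction of $P$ to this one determines $b'_i$ up to the order of the five points.
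\end{proof}

\begin{lemma}\label{lemma:Z}
Let $p\neq3$. The singularities of $Z_{b,b'}$ are eight points of type $A_3$. A given isomorphism class, of the surface or of its minimal resolution, occurs for only finitely many $(b,b')$.
\end{lemma}

\begin{proof}
Write $f=f_b(x,y)$, $g=f_{b'}(z,w)$ and $P=wf-yg$. At a singular point we have
\[
wf=yg,\qquad wf_x=yg_z=0,\qquad wf_y=g,\qquad f=yg_w .
\]
If $yw\neq0$, then $f_x=0$ and so $yf_y=4f$. Hence $4wf=yg=wf$, which gives $f=f_x=0$. This is impossible, as $f$ has no multiple factor. If $y=0$, then $x^4=f=0$ and so $g=0$. This leaves the four zeros of $g$ on the line $x=y=0$. Near such a point we put $w=1$ and write $f=x^4+y\,c(x,y)$ with $c$ a cubic form. Then $x$, $y$ and $\tau=c-g$ are local coordinates and $P=x^4+y\tau$, so the point is of type $A_3$. The case $w=0$ gives in the same way four points on the line $z=w=0$.

The canonical bundle of the minimal resolution is the pull-back of $\mathcal O(1)$, so any isomorphism between two of these surfaces, or between their resolutions, is induced by a linear map. The two skew lines just found are the only lines that contain more than two singular points. So this linear map preserves or interchanges the $(x,y)$-plane and the $(z,w)$-plane. The bihomogeneous components $wf$ and $yg$ of $P$ determine the zeros of $yf$ and of $wg$. Hence $(b,b')$ is determined up to finitely many possibilities.
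\end{proof}

\subsection{From curves to quintics.}
Give $C_b$ the coordinates $(x:y:u)$ and $C_{b'}$ the coordinates $(z:w:v)$, and consider the rational map
\begin{equation}\label{eq:map}
C_b\times C_{b'}\dashrightarrow\PP^3,\qquad
\bigl((x:y:u),(z:w:v)\bigr)\mapsto(xv:yv:zu:wu).
\end{equation}
If $m=5$, then both sides of the equation of $X_{b,b'}$ pull back to $u^5v^5$. If $m=3$, then both sides of the equation of $Z_{b,b'}$ pull back to $ywu^4v^4$. So \eqref{eq:map} maps to $X_{b,b'}$ resp.\ $Z_{b,b'}$. It is dominant, since a general point of this surface has a preimage with $u=v$.

We recall that a smooth projective variety over $\FF_q$ is supersingular if and only if every eigenvalue of Frobenius on its $\ell$-adic cohomology is a root of unity times a power of $\sqrt q$. This follows from the Weil conjectures, Kronecker's theorem and the fact that the $\ell$-adic and crystalline characteristic polynomials agree \cite{K-M}.

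\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on singularities and isomorphism classes are Lemmas \ref{lemma:X} and \ref{lemma:Z}. Let $X$ denote $X_{b,b'}$ if $m=5$, and the minimal resolution of $Z_{b,b'}$ if $m=3$. We have $H^1(X,\mathcal O_X)=0$, $p_g=4$ and $K_X^2=5$. So the odd Betti numbers of $X$ are zero and, by Noether's formula, the second one is $53$.

A sequence of blow-ups of points turns \eqref{eq:map} into a surjective morphism $\pi:Y\to X$. Since $\pi_*\pi^*$ is multiplication by the degree of $\pi$, we get an embedding of $F$-isocrystals
\[
\pi^*:H^2_{\cris}(X)_\QQ\hookrightarrow H^2_{\cris}(Y)_\QQ=\bigl(M(b)\otimes M(b')\bigr)_\QQ\oplus N,
\]
where $N$ is spanned by classes of divisors and hence is pure of slope $1$.

In cases (i) and (ii) we take for $B$ the curve of Lemma \ref{lemma:inert}, with $m=5$ resp.\ $m=3$. For $b,b'\in B$ both $M(b)$ and $M(b')$ are pure of slope $1/2$, and so $X$ is supersingular.

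In case (iii) we take $m=5$ and $b'=b$ as in Lemma \ref{lemma:split}. The base locus of \eqref{eq:map} then consists of the $25$ points where $u=v=0$. At these points $u$ and $v$ are local parameters, so we may take for $Y$ their blow-up. The diagonal action of $\mu_5$ on $C_b\times C_b$ lifts to $Y$ and leaves $\pi$ invariant. Hence the image of $\pi^*$ is contained in
\[
\bigoplus_{j=1}^4\bigl(M_j(b)\otimes M_{5-j}(b)\bigr)_\QQ\ \oplus\ N .
\]
The $j$-th summand is pure of slope $(j-1)/3+(4-j)/3=1$. So $X$ is again supersingular.

It remains to find the Picard number. Choose a field of definition $\FF_q$ for $\pi$ so large that $q$ is the only eigenvalue of Frobenius on $H^2(X,\QQ_\ell)$. For a product of two curves, and hence for $Y$, Tate \cite{Tate} proved that Frobenius acts semisimply on $H^2$ and that its $q$-eigenspace is spanned by classes of divisors. So $\pi^*H^2(X,\QQ_\ell)$ lies in the span of the divisor classes of $Y$. Applying $\pi_*$ we see that $H^2(X,\QQ_\ell)$ is spanned by divisor classes. The Picard number of $X$ is therefore $53$.
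\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Lemma \ref{lemma:X} only the supersingularity needs proof. We work over a field $\FF_q$ that contains $\mu_5$ and the coordinates of the $b_i$. Call a quasi-projective variety over $\FF_q$ \emph{good} if every eigenvalue of Frobenius on its $\ell$-adic cohomology with compact supports is a root of unity times a power of $\sqrt q$. This property is preserved by products and by quotients by finite groups. If it holds for two out of a variety, a closed subset and its complement, then it holds for the third. The Gysin sequence shows that a projective variety is good if and only if its affine cone is. So we must prove that the affine hypersurface $\widehat X$ defined by \eqref{eq:form} is good.

Put $g_i=y_if_{b_i}(x_i,y_i)$ and consider the affine plane curves $L_i=\{g_i=0\}$ and $Y_i=\{g_i=1\}$. The first is a union of five lines and the second is the supersingular curve $C_{b_i}$ with five points removed, so both are good. Scalar multiplication defines a $\mu_5$-torsor $\GG_m\times Y_i\to\{g_i\neq0\}$, on which $g_i$ becomes the fifth power of the coordinate $t_i$ of $\GG_m$. For $I\subset\{1,\dots,r\}$ let $\widehat X_I\subset\widehat X$ be the locally closed subset where $g_i\neq0$ precisely for $i\in I$. Then $\widehat X_I$ is the quotient by $\mu_5^I$ of
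\[
T_I\times\prod_{i\in I}Y_i\times\prod_{i\notin I}L_i,\qquad
T_I=\Bigl\{(t,z)\in\GG_m^I\times\mathbb A^{\varepsilon}:\ \sum_{i\in I}t_i^5+\varepsilon z^5=0\Bigr\}.
\]
The union of the $T_J$ with $J\subset I$ is a point or the affine cone over a Fermat quintic. It is good by \cite{S-K}, because $5$ divides $p+1$ or $p^2+1$. By induction on the size of $I$ every $T_I$ is good. Hence every $\widehat X_I$ is good, and so is $\widehat X$.
\end{proof}

\begin{remark}
The proof of part (iii) shows that it is enough for each eigenspace $M_j$ to have a single slope, because the Hodge numbers \eqref{eq:signature} of $M_j$ and $M_{-j}$ are complementary. When $p\not\equiv1\pmod m$ this imposes one condition on the two moduli of $C_b$, and when $p\equiv1\pmod m$ it imposes two. This is why the construction gives no family for $p\equiv1\pmod{15}$. We do not know whether supersingular quintic surfaces can have moduli in those characteristics.
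\end{remark}

\end{document}
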